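\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Hyp}[Thm]{Hypotheses}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Conway groupoids and regular two-graphs: a classification by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gill, Gillespie, Praeger and Semeraro classified the supersimple $2-(n,4,\lambda)$ designs whose collinear triples form a regular two-graph and in which two lines sharing two points always have a line as their symmetric difference. They also determined the Conway groupoids of these designs. Their proofs use Fischer's classification of $3$-transposition groups and the Shult--Seidel classification of graphs with the triangle property. We give a short proof that uses neither. The main step follows from one count: a non-empty set that meets every line evenly contains more than a third of the points.
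\end{abstract}

\maketitle

\section{Introduction}

Conway \cite{Co} obtained the Mathieu group $M_{12}$, and a larger set of permutations called $M_{13}$, by moving counters on the projective plane of order $3$. His moves make sense on any supersimple design with four points to a line, and the resulting sets of permutations are called Conway groupoids \cite{GGNS,GGS}. Gill, Gillespie, Praeger and Semeraro \cite{GGPS} characterized three infinite families of these by two combinatorial conditions on the design. Our purpose is to give a short and elementary proof of their classification.

We first fix notation. A $2-(n,4,\lambda)$ design $\De=(\Omega,\B)$ has $n\geq4$ points and a collection $\B$ of $4$-subsets, called \emph{lines}, with each pair of points on exactly $\lambda\geq1$ lines. It is \emph{supersimple} if no three points lie on two lines. In that case, if $\{a,b,a_i,b_i\}$, for $1\leq i\leq\lambda$, are the lines through distinct points $a$ and $b$, then the \emph{elementary move}
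\[
[a,b]:=(a,b)(a_1,b_1)\cdots(a_\lambda,b_\lambda)
\]
is an involution. Its support $\overline{a,b}$ is the union of these lines and has $2\lambda+2$ points. Let $\E$ be the set of all these involutions. Permutations act on the right. Put $[a,a]:=1$, and call
\[
[a_0,a_1,\dots,a_k]:=[a_0,a_1][a_1,a_2]\cdots[a_{k-1},a_k]
\]
a \emph{move sequence} from $a_0$ to $a_k$. Given a point $\infty$, the move sequences from $\infty$ form the \emph{Conway groupoid} $\L_\infty(\De)$, and those from $\infty$ to $\infty$ form the \emph{hole-stabilizer} $\pi_\infty(\De)$.

\begin{Hyp}\label{hyp}
The design $\De=(\Omega,\B)$ is a supersimple $2-(n,4,\lambda)$ design, $\infty\in\Omega$, and:
\begin{itemize}
\item[(T)] every $4$-subset of $\Omega$ contains an even number of collinear triples;
\item[($\triangle$)] $B_1\triangle B_2$ is a line whenever $B_1,B_2$ are lines with $|B_1\cap B_2|=2$.
\end{itemize}
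\end{Hyp}

Each pair of points lies in $2\lambda$ collinear triples, so (T) says exactly that these triples form a \emph{regular two-graph}. We keep the lettering of \cite{GGPS} for the theorems. Recall that $(G,\E)$ is a \emph{$3$-transposition group} if $\E$ is a set of involutions that generates the group $G$ and is closed under conjugation, and any product of two members of $\E$ has order at most $3$.

\begin{thmb}
Under Hypotheses~\ref{hyp}, $(\L_\infty(\De),\E)$ is a $3$-transposition group, and there is a positive integer $m$ for which one of the following holds:
\begin{itemize}
\item[(a)] $n=2^m$ and $\L_\infty(\De)\cong\F_2^m$;
\item[(b)] $n=2^{m-1}(2^m\pm1)$ and $\L_\infty(\De)\cong\Sp_{2m}(2)$;
\item[(c)] $n=2^{2m}$ and $\L_\infty(\De)\cong\F_2^{2m}\rtimes\Sp_{2m}(2)$.
\end{itemize}
\end{thmb}

To describe the designs, let $V:=\F_2^{2m}$ and put
\[
\theta(x):=\sum_{i=1}^m x_ix_{m+i},\qquad \varphi(x,y):=\theta(x+y)+\theta(x)+\theta(y),\qquad \theta_x(y):=\theta(y)+\varphi(y,x).
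\]
Then $\varphi$ is a non-degenerate alternating form with isometry group $\Sp_{2m}(2)$.

\begin{Ex}
The \emph{Boolean quadruple system} $\De^b$ has point set $\F_2^m$. Its lines are the $4$-subsets with sum $0$.
\end{Ex}

\begin{Ex}
The design $\De^a$ has point set $V$. Its lines are the $4$-subsets $B$ with $\sum_{x\in B}x=0$ and $\sum_{x\in B}\theta(x)=0$.
\end{Ex}

\begin{Ex}
For $\ep\in\F_2$, the design $\De^\ep$ has point set $\Omega^\ep:=\{x\in V\mid\theta(x)=\ep\}$. Its lines are the $4$-subsets with sum $0$. (In \cite{GGPS} the point $x$ is labelled by the form $\theta_x$.)
\end{Ex}

\begin{thmc}
Under Hypotheses~\ref{hyp}, there is an integer $m\geq2$ such that $n=f(m)$ and $\lambda=f(m-1)-1$, where one of the following holds:
\begin{itemize}
\item[(a)] $f(m)=2^m$ and $\De\cong\De^b$;
\item[(b)] $f(m)=2^{2m}$ and $\De\cong\De^a$;
\item[(c)] $f(m)=2^{m-1}(2^m+(-1)^\ep)$ and $\De\cong\De^\ep$, for some $\ep\in\F_2$.
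\end{itemize}
\end{thmc}

Both theorems follow by linear algebra once we know that $\Omega$ is the zero set of a quadratic form over $\F_2$, with the zero-sum quadruples as lines (Theorem~\ref{t:quadric}). It is easy to embed $\Omega$ in such a zero set. The difficulty is to show that no zero is missed, and for this it is enough to rewrite any sum $a+b+c+d+e$ of five points as a sum of three. That can be done at once if $e\in\overline{a,b}\cup\overline{c,d}$, or if $\overline{a,b}$ meets $\overline{c,d}$. Otherwise $\overline{a,b}$, $\overline{c,d}$ and the rest of $\Omega$ are three disjoint non-empty sets that meet every line evenly. This is impossible, because each such set has more than $n/3$ points.

We quote only two facts, both from \cite[Chapter 8]{Ta}: every finite non-degenerate alternating space over $\F_2$ is isometric to $(V,\varphi)$ for some $m$; and $\Sp_{2m}(2)$ is generated by the transvections $t_v:x\mapsto x+\varphi(x,v)v$, for $0\neq v\in V$. The second is needed only for Theorem B.

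\subsection{Context and earlier work}

In \cite{GGPS}, Theorem B is proved by going through Fischer's list of $3$-transposition groups \cite{Fi}, with the help of results on $2$-transitive actions, transitive linear groups and degrees of representations. Theorem C is proved there by passing to a graph on $\Omega\setminus\{\infty\}$, identifying this graph by the theorem of Shult \cite{Sh} and Seidel \cite{Se} on the triangle property, and then recovering the design from the graph. The authors note that Theorem B also follows from Theorem C and \cite[Theorem B]{GGS}. See \cite{Survey} for a survey.

The closest precedent for our argument is J.~I.~Hall's elementary proof of the Shult--Seidel theorem, presented by Cameron in \cite[Chapter 7]{Ca}. Inserting it into \cite{GGPS} gives the simplest earlier route to Theorem C that we know. We take two ideas from Hall: to define a quadratic form on the vector space with the points as a basis and factor out its singular radical, and to show that every vector of the quotient is a sum of at most three points. The second is the hard part of his proof, where auxiliary points are constructed in several stages to contradict the minimality of a longer sum. Our contribution is to replace that analysis by the count in Lemma~\ref{l:third}. Since we work in the design throughout, the passage to a graph and back also disappears. The count uses the $2$-design property, whereas Hall's argument needs no regularity assumption.

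Lemma~\ref{l:third} itself is a case of the classical majority-logic bound for the dual code of a design; see \cite{Ru} and \cite[Chapter 2]{AK}. Lemma~\ref{l:same} and identity \eqref{e:extend} occur in \cite{GGPS}, and the action of transvections on the forms $\theta_x$ is used as in \cite[\S7.7]{DM} and \cite{GGS}. All of these are proved below. We do not address the question, raised in \cite{GGPS}, of what happens without ($\triangle$).

\subsection{Structure of the paper}

After some preliminaries in \S\ref{s:back}, we construct the quadratic form in \S\ref{s:quadric}. Theorem C is deduced in \S\ref{s:C} and Theorem B in \S\ref{s:B}, which completes the classification. The primitivity result \cite[Theorem A]{GGPS}, on which the original proof of Theorem B depends, is not needed. For completeness we give a brief proof of it in \S\ref{s:A}.

\section{Background}\label{s:back}

\subsection{Designs and two-graphs}

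Call a set of points \emph{even} if it meets every line in an even number of points.

\begin{Lem}\label{l:third}
In a $2-(n,4,\lambda)$ design, every non-empty even set has more than $n/3$ points. Hence two non-empty even sets either intersect or cover $\Omega$.
\end{Lem}

\begin{proof}
Let $X$ be even and $p\in X$. Each of the $\lambda(n-1)/3$ lines through $p$ contains another point of $X$, and each such point is on $\lambda$ of these lines. Thus $|X|-1\geq(n-1)/3$. If two non-empty even sets were disjoint and did not cover $\Omega$, the remaining points would form a third, and the three sizes would add up to more than $n$.
\end{proof}

Define $\rho:\Omega^3\to\F_2$ by setting $\rho(a,b,c)=1$ if $a,b,c$ are distinct and not collinear, and $\rho(a,b,c)=0$ otherwise. Thus $\overline{a,b}=\{x\mid\rho(a,b,x)=0\}$ for $a\neq b$. Condition (T) says that
\begin{equation}\label{e:cocycle}
\rho(a,b,c)=\rho(a,b,x)+\rho(a,c,x)+\rho(b,c,x)
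\end{equation}
for distinct $a,b,c,x$. The identity is trivially true when two of these points coincide.

\subsection{Moves}

We use ($\triangle$) only through the following lemma.

\begin{Lem}\label{l:same}
In a supersimple design satisfying $(\triangle)$, if $g\in\E$ moves the point $x$, then $g=[x,x^g]$. In particular, $[a,b]=[c,d]$ and $\overline{a,b}=\overline{c,d}$ for every line $\{a,b,c,d\}$.
\end{Lem}

\begin{proof}
The $2$-cycles of $g$ are $\lambda+1$ disjoint pairs, and by ($\triangle$) the union of any two of them is a line. So the $\lambda$ lines through any one of these pairs are its unions with the others.
\end{proof}

\subsection{Quadratic forms}

Let $Q$ be a quadratic form on a finite vector space $W$ over $\F_2$, with polar form $\beta(x,y):=Q(x+y)+Q(x)+Q(y)$. Since $Q$ is additive on $\rad\beta$, the \emph{singular radical} $R:=\{w\in\rad\beta\mid Q(w)=0\}$ is a subspace. We call $Q$ \emph{non-singular} if $R=0$, which forces $|\rad\beta|\leq2$. In general $Q$ is constant on the cosets of $R$ and induces a non-singular form on $W/R$.

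Write $\De(Q)$ for the structure whose points are the zeros of $Q$, including $0$, and whose lines are the sets of four zeros with sum $0$.

\section{Towards a proof of Theorem C}\label{s:quadric}

\begin{Thm}\label{t:quadric}
Under Hypotheses~\ref{hyp}, $\De\cong\De(Q)$ for a quadratic form $Q$ on a space $W$ spanned by the zeros of $Q$. The form is zero if $n=2\lambda+2$, and non-singular if $n>2\lambda+2$.
\end{Thm}

\begin{proof}
Suppose first that $n=2\lambda+2$. Then every triple is collinear and no member of $\E$ has a fixed point. Given a point $x$, any two distinct members of $\E$ can be written as $[x,a]$ and $[x,b]$, by Lemma~\ref{l:same}. Their product, in either order, sends $x$ to the fourth point of the line through $x,a,b$. So $W:=\langle\E\rangle$ is an elementary abelian $2$-group. It is transitive, hence regular, and we may identify $\Omega$ with $W$. Now $[a,b]$ is translation by $a+b$, so the line through $a,b,c$ has fourth point $a+b+c$. Thus $\De=\De(Q)$ with $Q=0$.

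From now on let $n>2\lambda+2$.

\medskip\noindent
\emph{Step 1: the form.} Let $U$ be the $\F_2$-space with basis $\Omega$. Let $Q$ be the quadratic form on $U$ that vanishes on this basis and has polar form given by $\beta(a,b)=\rho(a,b,\infty)$ for $a,b\in\Omega$. By \eqref{e:cocycle}, for all points $a,b,x$,
\begin{equation}\label{e:Q}
Q(a+b+x)=\beta(a,b)+\beta(a+b,x)=\rho(a,b,x).
\end{equation}
The singular radical $R$ contains $\infty$. It also contains the sum $s=a+b+c+d$ of any line. Indeed, $\rho(a,b,x)=\rho(c,d,x)$ by Lemma~\ref{l:same}, so \eqref{e:Q} shows that $\beta(s,x)$ takes the same value for all points $x$. This value is $\beta(s,\infty)=0$. Hence $s\in\rad\beta$, and $Q(s)=Q(s+d)=\rho(a,b,c)=0$.

\medskip\noindent
\emph{Step 2: the embedding.} We pass to $W:=U/R$, keeping the names $Q$ and $\beta$. If distinct points $a,b$ had the same image, then \eqref{e:Q} would give $\rho(a,b,x)=Q(x)=0$ for all points $x$, contrary to $|\overline{a,b}|<n$. So we may regard $\Omega$ as a spanning set of zeros of $Q$ in $W$, in which $\infty=0$ and every line has sum $0$. It follows that, for $a,b,c\in\Omega$,
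\begin{equation}\label{e:three}
a+b+c\in\Omega\iff Q(a+b+c)=0\iff\rho(a,b,c)=0.
\end{equation}
Here the forward implications are clear. If $\rho(a,b,c)=0$, then either two of $a,b,c$ coincide, or they lie on a line whose fourth point is $a+b+c$; in both cases $a+b+c\in\Omega$. In particular, the lines are precisely the $4$-subsets of $\Omega$ with sum $0$.

Moreover, each set $\overline{a,b}$ is even. For \eqref{e:Q} shows that $x\mapsto\rho(a,b,x)$ is the restriction of an affine function on $W$, so its values on any line add up to $0$.

\medskip\noindent
\emph{Step 3: every zero is a point.} We claim that any sum $a+b+c+d+e$ of five points is a sum of three points, repetitions being allowed. This is obvious if $a=b$ or $c=d$, and it follows from \eqref{e:three} if $e\in\overline{a,b}\cup\overline{c,d}$. In the remaining case the even sets $\overline{a,b}$ and $\overline{c,d}$ do not cover $\Omega$, so by Lemma~\ref{l:third} they share a point $x$. Then
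\[
a+b+c+d+e=(a+b+x)+(c+d+x)+e,
\]
and the three terms on the right are points by \eqref{e:three}. This proves the claim.

As $\Omega$ spans $W$ and contains $0$, every $w\in W$ is a sum of an odd number of points, and therefore of three. If $Q(w)=0$, then \eqref{e:three} gives $w\in\Omega$. Thus $\De=\De(Q)$.
\end{proof}

\section{Proof of Theorem C}\label{s:C}

By Theorem~\ref{t:quadric} we may take $\De=\De(Q)$, and it remains to choose coordinates. If $n=2\lambda+2$, then $Q=0$ and (a) holds. Otherwise $Q$ is non-singular. Identify a complement to $\rad\beta$ in $W$ with $(V,\varphi)$. The function $Q+\theta$ is additive on $V$, so $Q|_V=\theta_u$ for some $u\in V$.

If $\rad\beta=\{0,r\}$ with $r\neq0$, then $Q(r)=1$, and the zeros of $Q$ are the vectors $x+\theta_u(x)r$ with $x\in V$. Four of them have sum $0$ exactly when $\sum x=0$ and $\sum\theta(x)=0$. So projection onto $V$ is an isomorphism $\De\to\De^a$, and $n=2^{2m}$.

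If $\rad\beta=0$, then $Q(x)=\theta(x+u)+\theta(u)$. So translation by $u$ is an isomorphism $\De\to\De^\ep$, where $\ep=\theta(u)$. Since $\sum_{x\in V}(-1)^{\theta(x)}=2^m$, we have $n=2^{m-1}(2^m+(-1)^\ep)$. We note for later use that $\Omega^\ep$ lies in no affine hyperplane of $V$, because the zeros of $Q$ include $0$ and span $W$.

In both cases $m\geq2$, as otherwise there would be no lines. To find $\lambda$, let $e$ be the first standard basis vector of $V$, so that $\theta(x+e)=\theta(x)+x_{m+1}$. In $\De^a$ or $\De^\ep$ there are $f(m-1)>0$ pairs of points $\{x,x+e\}$ with $x_{m+1}=0$, and the lines through one of these pairs are its unions with the others. Hence $\lambda=f(m-1)-1$. \qed

\section{Proof of Theorem B}\label{s:B}

Again take $\De=\De(Q)$, and put $G:=\langle\E\rangle$. Let $a,b$ be distinct points and let $v:=a+b$. The move $[a,b]$ sends a point $x$ to $x+v$ if $Q(x+v)=0$, and fixes $x$ otherwise. Since $Q(x+v)=\beta(x+a,v)$, this says that
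\begin{equation}\label{e:move}
x^{[a,b]}=x+\bigl(1+\beta(x+a,v)\bigr)v.
\end{equation}

\begin{Lem}\label{l:group}
We have $\L_\infty(\De)=G$, and $(G,\E)$ is a $3$-transposition group.
\end{Lem}

\begin{proof}
The map \eqref{e:move} is affine, so it preserves zero-sum quadruples. Thus $G$ consists of automorphisms of $\De$. Hence $[x,y]^g=[x^g,y^g]$ for $g\in G$, and $\E$ is closed under conjugation. For $g=[a,b]$ and any point $x$ we obtain
\begin{equation}\label{e:extend}
[x,a,b,x^g]=[x,a]\,g\,[a,x]^g=g.
\end{equation}
So any move sequence, wherever it ends, can be prolonged so as to multiply it by $g$. Therefore $\L_\infty(\De)=G$.

Suppose that $g,h\in\E$ do not commute. Then they move a common point $x$, so $g=[x,y]$ and $h=[x,z]$ with $y\neq z$, by Lemma~\ref{l:same}. If there were a line $\{x,y,z,w\}$, we would have $h^g=[y,w]=h$. So $x,y,z$ are not collinear, and $h^g=[y,z]=g^h$. This gives $(gh)^3=1$.
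\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{l:group} it suffices to identify $G$ in each case of Theorem C. For $\De^b$ the moves are the non-zero translations, and (a) holds. In the other two cases, the projection and the translation of \S\ref{s:C} turn \eqref{e:move} into
\begin{equation}\label{e:moveV}
x^{[a,b]}=x^{t_v}+\bigl(1+\varphi(a,v)\bigr)v,\qquad v=a+b.
\end{equation}
In particular, for $\De^a$ we have $G\leq V\rtimes\Sp_{2m}(2)$. Given $v\neq0$, we can choose $a\in V$ so that $\varphi(a,v)$ takes either value. So $G$ contains $t_v$ and the translation by $v$, and (c) holds.

For $\De^\ep$ we have $\varphi(a,v)=\theta(v)$, since $\theta(a+v)=\theta(a)$. So \eqref{e:moveV} becomes $x^{[a,b]}=x+(1+\theta_x(v))v$. On the other hand, for $y\in V$,
\[
\theta_x(y^{t_v})=\theta_x(y)+\bigl(1+\theta_x(v)\bigr)\varphi(y,v)=\theta_{x+(1+\theta_x(v))v}(y).
\]
Thus, when each $x\in\Omega^\ep$ is identified with the form $\theta_x$, the move $[a,b]$ is the permutation induced by $t_v$. Every $v\neq0$ occurs here: as $\Omega^\ep$ lies in no affine hyperplane, it contains some $a$ with $\varphi(a,v)=\theta(v)$, and then $b:=a+v\in\Omega^\ep$. So $\Sp_{2m}(2)$ permutes these forms and induces $G$ on them. An element that fixes them all fixes each sum $\theta_a+\theta_b=\varphi(\,\cdot\,,v)$. It therefore fixes every linear function on $V$, and is the identity. Hence (b) holds.
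\end{proof}

\section{Properties of Conway groupoids}\label{s:A}

This section is independent of the classification and does not assume ($\triangle$). The proof is an abridgement of the one in \cite[\S3]{GGPS}, with \eqref{e:meet} replacing several case distinctions.

\begin{thma}
Let $\De$ be a supersimple $2-(n,4,\lambda)$ design with $n>2\lambda+2$, let $\infty$ be a point, and put $G:=\L_\infty(\De)$.
\begin{itemize}
\item[(a)] If $G$ is a group, it is primitive on $\Omega$.
\item[(b)] If {\rm(T)} holds, $\pi_\infty(\De)$ is transitive on $\Omega\setminus\{\infty\}$.
\item[(c)] If $G$ is a group and {\rm(T)} holds, $\pi_\infty(\De)$ is primitive on $\Omega\setminus\{\infty\}$.
\end{itemize}
\end{thma}

\begin{proof}
Write $N(a,b):=\Omega\setminus\overline{a,b}$, a set of size $\nu:=n-2\lambda-2>0$. A move sequence from $\infty$ to $x$ sends $\infty$ to $x$. So if $G$ is a group, it is transitive with point stabilizer $\pi_\infty(\De)$, and it contains every move $[a,b]=[\infty,a][\infty,a,b]$.

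(a) Suppose that $\Delta$ is a block of imprimitivity with distinct points $a,b\in\Delta$, and that $c\notin\Delta$. Each $y\in N(a,b)$ lies in $\Delta$, because $[a,y]$ fixes $b$. So blocks have more than $\nu$ points. The move $[a,c]$ has exactly $\nu$ fixed points, so a block containing one of them also contains a $2$-cycle $(p,q)$ of $[a,c]$. Then $\{a,c,p,q\}$ is a line, and $[a,p]$ carries $p,q$ to the points $a,c$ of different blocks. This is a contradiction.

Now assume (T). For a collinear triple $\{a,b,c\}$, \eqref{e:cocycle} gives $N(a,b)\triangle N(a,c)=N(b,c)$, so
\begin{equation}\label{e:meet}
|N(a,b)\cap N(a,c)|=\nu/2>0.
\end{equation}
Hence $n$ is even. Also $3\nu/2=|N(a,b)\cup N(a,c)|<n$, so $2\lambda+2>n/3$.

(b) Let $a,b\neq\infty$ be distinct. If $\infty\notin\overline{a,b}$, then $[\infty,a,b,\infty]$ sends $a$ to $b$. Otherwise \eqref{e:meet} provides $c\in N(\infty,a)\cap N(\infty,b)$, and the first case applies to $a,c$ and to $c,b$.

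(c) Let $a,b$ be distinct points in a block $\Delta$ of $\pi_\infty(\De)$. If $\infty\in\overline{a,b}$, choose $b'\in N(a,\infty)\cap N(a,b)$ by \eqref{e:meet}. Then $[a,b']$ fixes $\infty$ and $b$, so $b'\in\Delta$. Replacing $b$ by $b'$ if necessary, we may assume that $\infty\notin\overline{a,b}$.

Let $\{a,b,c,d\}$ be a line. By (T), $\infty$ lies in exactly one of $\overline{a,c}$ and $\overline{b,c}$. By symmetry we may assume that there is a line $\{\infty,a,c,e\}$. The four factors of $[\infty,b,c,a,\infty]$ then act by
\[
a\mapsto a\mapsto d\mapsto b\mapsto b,\qquad b\mapsto\infty\mapsto\infty\mapsto e\mapsto c,
\]
so $c\in\Delta$. Thus $\overline{a,b}\subseteq\Delta$ and $|\Delta|>n/3$. The number of blocks is therefore less than $3$. It divides the odd number $n-1$, so it equals $1$.
\end{proof}

\end{document}
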